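\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\aaa}{{\boldsymbol{a}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\simL}{\sim_{\mathcal{L}}}
\newcommand{\simR}{\sim_{\mathcal{R}}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Cells in type $B_n$ and their modules via the branching rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Lusztig's properties P1--P15, we give a short proof of T.~Pietraho's description, by domino tableaux, of the Kazhdan-Lusztig left cells in type $B_n$ and of the modules they carry. The proof is a single induction from $B_{n-1}$ to $B_n$ and covers all positive parameters. It needs neither constructible representations nor C.~Bonnaf\'e's theorem that cells are unions of combinatorial cells.
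\end{abstract}

\maketitle

\section{Introduction}

Let $W_n$ be the Weyl group of type $B_n$, with simple reflections $t,s_1,\ldots,s_{n-1}$. Fix positive integers $a$ and $b$, and let $L$ be the weight function with $L(t)=b$ and $L(s_i)=a$. Put $s=b/a$ and define the integer $r\geq 0$ by
$$r<s\leq r+1.$$
Domino insertion attaches to each $w\in W_n$ a pair $G_r(w)=(S(w),T(w))$ of standard domino tableaux of rank $r$ and of the same shape. The possible shapes $\lambda$ also label the irreducible $W_n$-modules $[\lambda]$.

Define the {\it class} of a tableau $T$ to be $\{T\}$ if $s\notin\NN$. If $s\in\NN$, define it to be the set of tableaux obtained from $T$ by moving through a set of non-core open cycles. For any set $\TT$ of tableaux with $n$ dominos, write
$$\fC_\TT=\{w\in W_n \mid T(w)\in\TT\}\qquad\text{and}\qquad[\TT]=\bigoplus_{T\in\TT}[\sh T].$$
Our subject is the main result of \cite{pietraho:module}, stated there as Theorem 5.6 and Corollary 5.7. Its first part was conjectured by C.~Bonnaf\'e, M.~Geck, L.~Iancu, and T.~Lam \cite{bgil}.

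\begin{theorem}\label{theorem:main}
Assume that the properties {\bf P1--P15} of \cite[14.2]{lusztig} hold for $W_n$ and $L$.
\begin{enumerate}
\item The left cells of $W_n$ are the sets $\fC_\TT$, where $\TT$ runs over the classes.
\item For each class $\TT$, the $W_n$-module carried by $\fC_\TT$ is isomorphic to $[\TT]$.
\item For $T\in\TT$, exactly $\dim\,[\sh T]$ elements of $\fC_\TT$ have right tableau $T$.
\end{enumerate}
\end{theorem}

The proof in \cite{pietraho:module}, which adapts the equal parameter work of W.~M.~McGovern \cite{mcgovern}, rests on three substantial results. The first is Bonnaf\'e's theorem that each $\fC_\TT$ lies within a left cell \cite{bonnafe}, obtained from plactic presentations and long computations in the Kazhdan-Lusztig basis. The second is Geck's theorem that left cell modules are constructible \cite{geck:constructible}. The third is the description of constructible modules by cycles \cite{pietraho:constructible}. Bonnaf\'e has since reported that a combinatorial statement used in \cite{bonnafe} is false, so that his argument is complete only for special parameters; see \cite{erratum}, and \cite{pietraho:knuth, taskin} for the relations involved. We know of no published repair for general $s$.

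The proof below uses none of these three results, and so is unaffected by the erratum. It goes as follows. Inducing cells from $W_{n-1}$, once on each side, nearly determines the constituents of the cell of $w$. When it does not, $w$ can be moved within its two-sided cell into a parabolic subgroup, where its $\aaa$-value is evident. A trace identity then counts the left cells in each piece of an induced cell, and the count is always one or two.

Section \ref{section:hecke} lists the general facts about cells that we use. Section \ref{section:combinatorics} recalls domino insertion and describes cycles as the components of a graph. Section \ref{section:representations} rewrites Lusztig's invariants of irreducible modules in terms of shapes, and Section \ref{section:proof} carries out the induction.

\section{Cells for Unequal Parameters}\label{section:hecke}

In this section $W$ is a finite Coxeter group with a positive weight function $L$ and longest element $w_0$. Our notation is that of \cite{lusztig}. The $W$-module $[\fC]$ of a left cell $\fC$ is normalized as in \cite[21.1]{lusztig}, so that $\{1\}$ carries the trivial module.

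\subsection{Parabolic Subgroups}

Let $W_I$ be a standard parabolic subgroup, and let $X_I$ be the set of shortest representatives of the cosets $wW_I$. The following hold without any hypothesis.

\begin{itemize}
\item[(H1)] If $u\simR u'$ in $W_I$ and $\sigma\in X_I$, then $\sigma u\simR\sigma u'$ in $W$ \cite[9.11]{lusztig}.
\item[(H2)] If $\fC'$ is a left cell of $W_I$, then $X_I\fC'$ is a union of left cells of $W$, and the direct sum of their modules is $\Ind_{W_I}^W[\fC']$ \cite{geck:induction}; see also \cite[\S 5]{geck:constructible}.
\end{itemize}

From now on we assume {\bf P1--P15} for $W$. They then hold for $W_I$ as well. Indeed, the Kazhdan-Lusztig basis of $W_I$ is part of that of $W$, the two $\aaa$-functions agree by {\bf P12}, and by (H2) the one-sided cells of $W$ meet $W_I$ in the one-sided cells of $W_I$. This gives all the properties except {\bf P11} and {\bf P14}, which follow formally from the others \cite[Chapter 14]{lusztig}. We have two more facts.

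\begin{itemize}
\item[(H3)] If $\fC$ is a left cell, so is $\fC w_0$, and $[\fC w_0]\cong[\fC]\otimes\sgn$ \cite[11.7, 21.5]{lusztig}.
\item[(H4)] The function $\aaa$ is constant on two-sided cells ({\bf P4}) and may be computed in a parabolic subgroup ({\bf P12}). It is additive over direct products by its definition, and $\aaa(w_0)=L(w_0)$ \cite[13.8]{lusztig}.
\end{itemize}

\subsection{Idempotents in the Ring $J$}

The Schur element of an irreducible $W$-module $E$ has lowest term $f_Ev^{-2\aaa_E}$; this defines $f_E$ and $\aaa_E$. Let $J$ be the asymptotic ring over $\mathbb{C}$, with basis $\{t_w\}_{w\in W}$, and identify it with $\mathbb{C}[W]$ by Lusztig's isomorphism. Each left cell $\fC$ contains one distinguished involution $d$, and $e_\fC=n_dt_d$ is an idempotent, where $n_d=\pm1$. By \cite[Chapter 18, 20.1, 20.6, 20.11, 21.2]{lusztig}:
\begin{itemize}
\item $e_\fC\, t_w\, e_{\fC'}$ is $t_w$ if $w\in\fC^{-1}\cap\fC'$, and is zero otherwise;
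\item $[\fC]\cong Je_\fC$, and $\sum_E f_E^{-1}\tr(e_\fC,E)=1$;
\item $\aaa_E=\aaa(w)$ whenever $t_wE\neq0$.
\end{itemize}

The next lemma is known; see \cite[Lemma 2.4]{pietraho:module} for (1) and \cite{geck:constructible} for (2).

\begin{lemma}\label{lemma:J}
Let $\fC$ and $\fC'$ be left cells, and let $m_E$ be the multiplicity of $E$ in $[\fC]$.
\begin{enumerate}
\item $\dim\Hom_W([\fC],[\fC'])=|\fC^{-1}\cap\fC'|$.
\item $\sum_E m_E/f_E=1$.
\item If $m_E\neq0$ and $w\in\fC$, then $\aaa_E=\aaa(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom_J(Je_\fC,M)\cong e_\fC M$ for every module $M$. Taking $M=Je_{\fC'}$ gives (1). Taking $M=E$ gives $m_E=\tr(e_\fC,E)$, and hence (2) and (3).
\end{proof}

\section{Combinatorics in Type $B_n$}\label{section:combinatorics}

\subsection{Beads and Dominos}

Let $\delta=(r,r-1,\ldots,1)$. We regard a standard domino tableau of rank $r$ as a chain of partitions $\delta=\lambda^0\subset\lambda^1\subset\cdots\subset\lambda^n$ in which each $\lambda^m/\lambda^{m-1}$ is a domino, the one labeled $m$. Deleting the last domino of $T$ leaves a tableau $T^-$. The square $(i,j)$ is {\it variable} if $i+j\equiv r\pmod 2$, and {\it fixed} otherwise.

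The {\it beads} of a partition $\lambda$ are the integers $\lambda_i-i+r+1$ for $i\geq1$, and all other integers are {\it vacant}. Thus the beads of $\delta$ are $0,2,\ldots,2r$ and the negative integers. Adding the square $(i,j)$ moves the $i$th largest bead from $j-i+r$ to $j-i+r+1$. Adding a domino amounts to moving a bead from some $x-2$ to a vacant $x$. We call $x$ the {\it content} of the domino. The domino is vertical exactly when $x-1$ is a bead. The multiset of contents of a tableau depends only on its shape, since the multiplicity of $x$ is the net gain of beads in $\{x,x+2,\ldots\}$.

\subsection{Domino Insertion}\label{section:insertion}

We state the algorithm of \cite{garfinkle1, vanleeuwen} by its local rule; see \cite{lam} or \cite[\S 3.2]{bgil}. Given $\mu\supset\rho\subset\nu$, with both differences dominos, define $g(\mu,\rho,\nu)$ as follows.
\begin{itemize}
\item If $\mu\neq\nu$, apply both bead moves to $\rho$.
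\item If $\mu=\nu$ and $\mu/\rho$ is horizontal, add to $\mu$ a horizontal domino in the next row. If it is vertical, add a vertical domino in the next column.
\end{itemize}
For $S=(\lambda^0,\ldots,\lambda^{n-1})$ and $1\leq k\leq n$, the tableau $S\leftarrow\pm k$ is the following chain $(\mu^0,\ldots,\mu^n)$. For $i<k$, $\mu^i=\lambda^i$. To form $\mu^k$, add to $\lambda^{k-1}$ a horizontal domino in the first row if the sign is $+$, and a vertical domino in the first column if it is $-$. For $i\geq k$, $\mu^{i+1}=g(\mu^i,\lambda^{i-1},\lambda^i)$.

Write $w\in W_n$ as a signed permutation $(w_1\,\ldots\,w_n)$. Factor it as $w=\sigma w^-$, with $w^-\in W_{n-1}$ and $\sigma$ shortest in $wW_{n-1}$. Then $\sigma$ depends only on $w_n$, and $w^-$ is $(w_1\,\ldots\,w_{n-1})$ with its absolute values renumbered. The left and right tableaux of $w$ have a common shape, the {\it shape of $w$}, and are defined by
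$$S(w)=S(w^-)\leftarrow w_n\qquad\text{and}\qquad T(w)^-=T(w^-).$$
We use four basic properties.
\begin{itemize}
\item[(R1)] $G_r$ is a bijection from $W_n$ onto the same-shape pairs of tableaux with $n$ dominos, and $S(w^{-1})=T(w)$ \cite[Theorem 3.2]{bgil}.
\item[(R2)] The tableaux of $ww_0=-w$ are the transposes of those of $w$. This is clear from the rule.
\item[(R3)] $w_i>w_{i+1}$ if and only if domino $i+1$ of $T(w)$ lies entirely below domino $i$, that is, has smaller content \cite[\S 2.3]{taskin}.
\item[(R4)] An ordinary Knuth move, $213\leftrightarrow231$ or $312\leftrightarrow132$ on the pattern of three consecutive letters of $w$, does not change $S(w)$ \cite[Theorem 3.3]{bgil}, \cite[\S 2.2]{taskin}.
\end{itemize}
We also need that an insertion can be undone.
\begin{itemize}
\item[(R5)] The tableau $S(w)$ and the last domino of $T(w)$ determine $w_n$ and $S(w^-)$.
\end{itemize}
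To see this, let $u$ run over the elements of $W_{n-1}$ with $S(u)=S(w^-)$. Then $S(\sigma u)=S(w)$, while $T(\sigma u)$ runs over all tableaux with the same shape and last domino as $T(w)$. Now apply (R1).

\subsection{Cycles as Paths and Loops}

This subsection is needed only for $s\in\NN$, which we assume until its end.

We first recall the definition of cycles \cite{garfinkle1, pietraho:relation}. Let $T=(\lambda^0,\ldots,\lambda^n)$, let $D_m$ be its $m$th domino, and let $(i,j)$ be the fixed square of $D_m$. Put
\begin{align*}
p_m&=\begin{cases}(i,j+1)&\text{if $i=1$ or $(i-1,j+1)\in\lambda^{m-1}$,}\\ (i-1,j)&\text{otherwise,}\end{cases}\\
q_m&=\begin{cases}(i+1,j)&\text{if $j=1$ or $(i+1,j-1)\in\lambda^{m-1}$,}\\ (i,j-1)&\text{otherwise.}\end{cases}
\end{align*}
The variable square of $D_m$ is one of these two, and the other forms a domino $D'_m$ with $(i,j)$. The {\it cycles} of $T$ are the classes of the equivalence relation on labels generated by $D_l\cap D'_m\neq\varnothing$. {\it Moving through} a cycle replaces $D_m$ by $D'_m$ for each of its labels $m$. The cycle is {\it closed} if this does not change the set of squares covered, and {\it open} otherwise. An open cycle is a {\it core} cycle if moving through it adds a square to the core $\delta$.

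Cycles are easier to see on beads. Call the pair $\{2c,2c+1\}$ {\it site} $c$, and call the number of beads in it its {\it load}. A site of load one is {\it single}, and its {\it parity} is that of its bead. Adding a variable square moves a bead within a site, and adding a fixed square moves a bead to the next site. So two partitions have the same loads if and only if they have the same fixed squares. Moreover, the single sites of a partition represent its addable or removable variable squares.

A {\it walk} is a sequence of partitions, indexed by times $0,1,\ldots$ and starting at $\delta$, in which each step adds or removes a domino. A step involves two sites $c$ and $c+1$. Their loads in the smaller and the larger partition are one of
\begin{equation}\label{equation:steps}
(1,0)\to(0,1),\qquad(2,1)\to(1,2),\qquad(2,0)\to(1,1),\qquad(1,1)\to(0,2).
\end{equation}
The domino is horizontal in the first case and vertical in the second. In the last two cases it is horizontal if the two single sites have parities (even, odd), and vertical if they have parities (odd, even).

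The {\it graph} of a walk has a vertex for each single site at each time. Step $m$ contributes an edge labeled $m$, which joins the two entries $1$ in \eqref{equation:steps}. It also contributes an unlabeled edge joining each of the other single sites at time $m-1$ to itself at time $m$. The graph depends only on the loads, and its components are paths and closed loops. Pictures of this kind are familiar from the cup diagram calculus of \cite{brundan:stroppel}; compare also \cite{leclerc:miyachi}.

Parity changes along an edge exactly when its two ends occur at the same time. Conversely, every assignment of parities obeying this rule defines a sequence of partitions with the given loads whose steps are dominos. Hence the walks with given loads arise from any one of them by {\it reversing} all parities on some of the components that avoid time $0$. We call two walks {\it equivalent} if they have the same loads at all times and the same parities on every loop.

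\begin{lemma}\label{lemma:cycles}
Two tableaux lie in the same class if and only if they are equivalent as walks. If $\sh T$ has $r+1+2k$ single sites, the class of $T$ consists of $2^k$ tableaux, and their shapes are distinct.
\end{lemma}

\begin{proof}
Consider the graph of $T$. A path changes its direction in time exactly where it changes parity. All $r+1$ single sites of $\delta$ are even, so no path has both ends at time $0$. Thus $r+1$ paths run from time $0$ to time $n$, and $k$ paths have both ends at time $n$.

The square $p_m$ is addable or removable for $\lambda^m$ in the first case of its definition, and for $\lambda^{m-1}$ in the second. The same holds for $q_m$. So these are the squares represented by the two ends of edge $m$, and the parity of the content of $D_m$ decides which of them lies in $D_m$. Reversing a component changes no fixed square, and hence no $p_m$ or $q_m$. It therefore replaces $D_m$ by $D'_m$ precisely for the labels $m$ on that component. In particular the $D'_m$, like the $D_m$, are pairwise disjoint.

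A given square is addable or removable during an interval of time. So two vertices represent the same square exactly when they are connected by unlabeled edges. By disjointness, two distinct edges $l$ and $m$ have ends connected in this way exactly when $D_l$ meets $D'_m$ or $D_m$ meets $D'_l$. Hence the cycles are the non-empty label sets of the components, and moving through is reversal. Loops give the closed cycles, paths meeting time $0$ give the core cycles, and the other $k$ paths give the non-core open cycles. The lemma follows.
\end{proof}

The compatibility of insertion with open cycles goes back to D.~Garfinkle \cite{garfinkle2}; see \cite{pietraho:relation} for arbitrary rank. The graph gives a quick proof of the form we need.

\begin{lemma}\label{lemma:insertion}
If $S$ and $S'$ lie in the same class, so do the tableaux obtained by inserting the same letter $\pm k$ into both.
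\end{lemma}

\begin{proof}
In the notation of Section \ref{section:insertion}, insertion is a sequence of operations on walks. First replace $\lambda^{k-1}$ by $\lambda^{k-1}\subset\mu^k\supset\lambda^{k-1}$. Then repeatedly replace the valley $\mu\supset\rho\subset\nu$ by the peak $\mu\subset g(\mu,\rho,\nu)\supset\nu$, until the downward step comes last. Finally delete that step. The deletion creates no loops, so it preserves equivalence. We show that the other operations do too. Transposition reflects the graph and preserves equivalence and the local rule, so we may use it to pass from vertical to horizontal dominos.

Call three consecutive terms $\mu,\pi,\mu$ a {\it detour} if the two sites involved are not both single in $\mu$. In the graph, a detour connects each single site of the first $\mu$ to the same site of the second. It may also contain one loop, whose parities record whether its domino is horizontal or vertical. So equivalence of two walks is preserved if we collapse a detour at the same time in both. It is also preserved if we insert, at the same time in both, detours that involve the same sites and are both horizontal or both vertical.

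For the letter $+k$, the first operation inserts a horizontal detour at sites $c,c+1$, where $c$ is the largest non-empty site. This site is determined by the loads, so equivalence is preserved. The letter $-k$ follows by transposition. For a valley there are three cases.

(i) {\it The two steps involve different pairs of sites.} The peak makes the same two bead moves in the opposite order. Neither the valley nor the peak contains a loop, and both connect the single sites of $\mu$ and $\nu$ in the same way. This is clear if the two pairs are disjoint. If they share a site, that site is single in $\rho$ and hence in neither $\mu$ nor $\nu$, while each of the two outer sites is single in exactly one of $\mu$ and $\nu$. These two vertices must then be connected to each other, both before and after. So the loops of the old and new walks correspond, and each keeps a vertex whose parity is unchanged.

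(ii) {\it The steps involve the same sites, and $\rho$ has loads $(2,0)$ there.} Whether or not $\mu=\nu$, the local rule moves both beads, so $g(\mu,\rho,\nu)$ has loads $(0,2)$. The graph and its parities are unchanged.

(iii) {\it The steps involve the same sites $c,c+1$, and $\rho$ has other loads there.} Only one bead move is possible, so $\mu=\nu$ and the valley is a detour. Its domino has the same direction in two equivalent walks. For loads $(1,0)$ and $(2,1)$ this is automatic, and for loads $(1,1)$ it holds because the detour contains a loop. We may assume that the domino is horizontal. Then site $c$ is empty in $\mu$, and the bead of the next row is the top bead of the largest non-empty site $c'<c$. Site $c'+1$ is empty in $\mu$, so the peak is a horizontal detour at sites $c',c'+1$, and these are determined by the loads. We have collapsed one detour and inserted another.
\end{proof}

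\section{Irreducible Representations in Type $B_n$}\label{section:representations}

Let $\lambda$ be the shape of a tableau with $n$ dominos. Write its even beads as $2(\alpha_i-i+r+1)$ and its odd beads as $2(\beta_i-i)+1$, for $i\geq1$. Then $\lambda\mapsto(\alpha,\beta)$ is a bijection onto the pairs of partitions of total size $n$, under which adding a domino corresponds to adding a square. We write $[\lambda]$ for the irreducible $W_n$-module labeled by $(\alpha,\beta)$, with $((n),\varnothing)$ labeling the trivial module. This is the parametrization used in \cite{pietraho:module}. The classical rules \cite[\S\S 5.5, 6.1]{geck:pfeiffer} become
\begin{equation}\label{equation:branching}
\Ind_{W_{n-1}}^{W_n}[\mu]\cong\bigoplus_{\lambda/\mu\text{ a domino}}[\lambda]
\qquad\text{and}\qquad
[\lambda]\otimes\sgn\cong[\lambda^t].
\end{equation}

The invariants $\aaa_\lambda$ and $f_\lambda$ of $[\lambda]$ are given in \cite[22.14]{lusztig} as follows. For large $N$, form the multiset with entries
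$$a(\alpha_i-i+N)+b\quad(1\leq i\leq N+\lfloor s\rfloor)\qquad\text{and}\qquad a(\beta_i-i+N)\quad(1\leq i\leq N).$$
Then $\aaa_\lambda$ is the sum of the minima of all unordered pairs of entries, less the same sum for $\alpha=\beta=\varnothing$. If $s\notin\NN$, then $f_\lambda=1$. If $s\in\NN$, then $f_\lambda=2^k$, where $s+2k$ entries occur exactly once.

Call two shapes {\it similar} if they are equal, or if $s\in\NN$ and they have the same fixed squares.

\begin{lemma}\label{lemma:invariants}
The invariants $\aaa_\lambda$ and $f_\lambda$ agree on similar shapes. Moreover:
\begin{enumerate}
\item The class of a tableau of shape $\lambda$ has $f_\lambda$ elements.
\item Adding a horizontal domino in row $i$ increases $\aaa_\lambda$ by $(i-1)a$.
\item If $\kappa$ and $\lambda$ arise by adding one domino to each of two similar shapes, and $\aaa_\kappa=\aaa_\lambda$, then $\kappa$ and $\lambda$ are similar.
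\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=(r+1)a-b$, so that $0\leq\eta<a$, with $\eta=0$ exactly when $s\in\NN$. A bead $2c$ contributes the entry $a(c+N)-\eta$, and a bead $2c+1$ contributes $a(c+N)$. For $s\in\NN$ the unrepeated entries thus correspond to the single sites. With Lemma \ref{lemma:cycles}, this proves the assertions about $f_\lambda$.

The entries increase weakly with the beads, so the entry from row $i$ of $\lambda$ is counted $i-1$ times in the sum of minima. Therefore
$$\aaa_\lambda=\sum_{(i,j)\in\lambda/\delta}(i-1)\,\omega_{ij},\qquad
\omega_{ij}=\begin{cases}\eta&\text{if $(i,j)$ is variable,}\\ a-\eta&\text{if $(i,j)$ is fixed.}\end{cases}$$
This gives (2), and shows that $\aaa_\lambda$ agrees on similar shapes. If $s\in\NN$, the increase in $\aaa_\lambda$ caused by a domino determines the row of the new fixed square, and hence that square. If $s\notin\NN$, a vertical domino in rows $i$ and $i+1$ causes an increase strictly between $(i-1)a$ and $ia$, so the increase determines the domino. This proves (3).
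\end{proof}

\section{Left cells and their modules}\label{section:proof}

We prove Theorem \ref{theorem:main} by induction, the case $n=0$ being trivial. Throughout this section, $n\geq1$ and the theorem is assumed for all $W_m$ with $m<n$. By Lemma \ref{lemma:J}(3), this implies
\begin{equation}\label{equation:a}
\aaa(u)=\aaa_\rho\quad\text{for all $u\in W_m$ of shape $\rho$, when $m<n$.}
\end{equation}

\begin{lemma}\label{lemma:moves}
If $w_n=w'_n$, and $S(w^-)$ and $S(w'^-)$ lie in the same class, then $w\simR w'$. This applies in particular when $S(w)=S(w')$ and the last dominos of $T(w)$ and $T(w')$ coincide.
\end{lemma}

\begin{proof}
By induction and (R1), $w^-\simR w'^-$ in $W_{n-1}$. Apply (H1). The second assertion follows from (R5).
\end{proof}

One special kind of shape has to be treated directly.

\begin{lemma}\label{lemma:special}
Let $s\in\NN$, and let $\TT$ be a class whose shapes have loads $(0,2)$ at some sites $c,c+1$. Then $\fC_\TT$ is contained in a left cell.
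\end{lemma}

\begin{proof}
For $S\in\TT$, let $R(S,x)$ be the set of $w$ such that $S(w)=S$ and the last domino of $T(w)$ has content $x$. It is non-empty exactly when $\sh S$ has a removable domino of content $x$, and by Lemma \ref{lemma:moves} it lies in a right cell. Taking inverses, we must show that all these sets lie in the same right cell.

We begin with $x\in\{2c+2,2c+3\}$; both contents are removable from every shape in $\TT$. Choose $w$ in one of these sets, and let $\TT'$ be the class of $S(w^-)$. Its shapes have loads $(1,1)$ at sites $c,c+1$, so $|\TT'|=2|\TT|$ by Lemma \ref{lemma:cycles}. Insert $w_n$ into a tableau of $\TT'$, and record the result together with the content of the domino by which the shape grows. By Lemma \ref{lemma:insertion} and a comparison of loads, this defines a map
$$\TT'\longrightarrow\TT\times\{2c+2,2c+3\}.$$
It is injective by (R5), and therefore bijective. By (R5) again, every $w'$ in any of these sets $R(S,x)$ has $w'_n=w_n$ and $S(w'^-)\in\TT'$. So $w'\simR w$ by Lemma \ref{lemma:moves}.

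Both parities of $x$ have now occurred. It thus suffices to fix $S$ and to link $R(S,x)$ with $R(S,z)$, where $x<z$ are consecutive among the removable contents of one parity. Since $z-2$ is vacant, $z-2>x$. Remove from $\sh S$ the domino of content $z$, and then that of content $x$. Now $x$ is vacant and $z-2$ is a bead. So the least bead $y>x$ of the same parity satisfies $y<z$, and a domino of content $y$ can be removed next.

Choose $w\in R(S,z)$ whose right tableau ends with the contents $y,x,z$. By (R3), $w_{n-2}>w_{n-1}<w_n$. A Knuth move on these letters gives $w'$ with $w'_{n-2}<w'_{n-1}>w'_n$. Since $\{213,231\}$ and $\{312,132\}$ are right cells in type $A_2$, we have $w'\simR w$ by (H1). By (R4), $S(w')=S$. The first $n-3$ dominos of $T(w')$ are those of $T(w)$, so its last three contents are $x,y,z$ in some order. By (R3), $z$ is in the middle. The last is not $y$, which is not a removable content of $\sh S$. Hence $w'\in R(S,x)$.
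\end{proof}

The next proposition is the main step. Its division into cases follows the local rule, much as in M.~van Leeuwen's treatment of the Robinson-Schensted algorithm for flags \cite{vanleeuwen:flags}. The parabolic elements at the end of the proof are those used for truncated induction in \cite{pietraho:module}.

\begin{proposition}\label{proposition:shape}
Let $w\in W_n$ have shape $\lambda$ and lie in the left cell $\fC$. If $[\kappa]$ is a constituent of $[\fC]$, then $\kappa$ is similar to $\lambda$.
\end{proposition}

\begin{proof}
Let $\mu=\sh T(w)^-$ and $\nu=\sh S(w)^-$. By (H2), \eqref{equation:branching}, and induction, every such $\kappa$ arises by adding a domino to a shape similar to $\mu$. By Lemmas \ref{lemma:J}(3) and \ref{lemma:invariants}, the assertion for $w$ is therefore equivalent to
$$\aaa(w)=\aaa_\lambda.$$
So we may replace $w$ by any element of shape $\lambda$ in its two-sided cell. By (H3), (R2), and \eqref{equation:branching}, we may also replace $w$ by $ww_0$, transposing all shapes.

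Suppose first that $\mu$ and $\nu$ are not similar. By Lemma \ref{lemma:J}(1), the left cells of $w$ and $w^{-1}$ have a common constituent $[\kappa]$. Then $\kappa$ arises by adding a domino to a shape similar to $\mu$, and also by adding one to a shape similar to $\nu$. If $s\in\NN$, the set of fixed squares of $\kappa$ is thus the union of those of $\mu$ and $\nu$. If $s\notin\NN$, the pair of partitions attached to $\kappa$ is the union of those attached to $\mu$ and $\nu$. The same statements hold for $\lambda$. So $\kappa$ is similar to $\lambda$, and $\aaa(w)=\aaa_\kappa=\aaa_\lambda$.

Suppose next that $\mu$ and $\nu$ are similar but distinct. Then $s\in\NN$, and $\lambda$ has two removable dominos involving the same two sites, whose loads must be $(0,2)$. By Lemma \ref{lemma:special}, we may replace $w$ by $G_r^{-1}(T(w),T(w))$, for which $\mu=\nu$.

Suppose finally that $\mu=\nu$. Passing to $ww_0$ if necessary, assume that $\lambda/\mu$ is horizontal and lies in row $l$. Removing one horizontal domino from each of the rows $l,l-1,\ldots,1$ of $\lambda$ leaves a shape $\rho$ with $m=n-l$ dominos. Choose $u\in W_m$ of shape $\rho$, and consider the element
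$$w'=(u_1\,\ldots\,u_m\;\;n\;\;n-1\,\ldots\,m+1)$$
of the parabolic subgroup $W_m\times\mathfrak{S}_l$. Each of the last $l$ letters enters the first row and pushes the larger labels down by one row. So $w'$ has shape $\lambda$, and $\lambda/\mu$ is the last domino of both its tableaux. Lemma \ref{lemma:moves}, applied once directly and once to inverses, gives
$$w\simR G_r^{-1}(S(w),T(w'))\simL w'.$$
The component of $w'$ in $\mathfrak{S}_l$ is the longest element. By (H4), \eqref{equation:a}, and Lemma \ref{lemma:invariants}(2),
\[\aaa(w)=\aaa(w')=\aaa_\rho+\binom{l}{2}a=\aaa_\lambda.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $T$ be a tableau with $n$ dominos and shape $\lambda$. We prove (1) and (2) for its class. Let $\TT'$ be the class of $T^-$. By induction, (H2), and \eqref{equation:branching}, the set $\{w\mid T(w)^-\in\TT'\}$ is a union of left cells, and the sum of their modules is $\bigoplus_{U^-\in\TT'}[\sh U]$. Put
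$$\UU=\{U\mid U^-\in\TT'\text{ and $\sh U$ is similar to $\lambda$}\}.$$
By Proposition \ref{proposition:shape}, the shapes of the elements of a left cell and the shapes of its constituents are all similar to one another. Hence $\fC_\UU$ is a union of left cells, and the sum of their modules is $[\UU]$. Summing Lemma \ref{lemma:J}(2) over these cells shows that there are exactly $|\UU|/f_\lambda$ of them.

If $s\notin\NN$, then $\UU=\{T\}$. If $s\in\NN$, then by Lemma \ref{lemma:cycles} the set $\UU$ consists of the tableaux that have the same loads as $T$ at all times and the same parities on all loops not containing edge $n$. So $\UU$ is the class of $T$, unless $s\in\NN$ and edge $n$ lies on a loop. When $\UU$ is the class of $T$, we have $|\UU|=f_\lambda$ by Lemma \ref{lemma:invariants}(1). Then $\fC_\UU$ is a single left cell, with module $[\UU]$.

In the remaining case, $\UU$ is the union of two classes $\TT_1$ and $\TT_2$, which are exchanged by reversing that loop. They have the same $f_\lambda$ distinct shapes, and $\fC_\UU$ consists of two left cells. A loop cannot meet time $n$, so the last step is of type $(1,1)\to(0,2)$. By Lemma \ref{lemma:special}, each of $\fC_{\TT_1}$ and $\fC_{\TT_2}$ lies in a left cell. They are therefore the two cells. By Lemma \ref{lemma:J}(1) and (R1),
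$$\dim\Hom_{W_n}([\fC_{\TT_i}],[\fC_{\TT_j}])=f_\lambda\qquad\text{for all }i,j\in\{1,2\}.$$
So the difference of their characters has norm zero, and the two modules are isomorphic. Their sum is $[\UU]\cong[\TT_1]\oplus[\TT_1]$, and hence each is isomorphic to $[\TT_1]\cong[\TT_2]$. This proves (1) and (2).

By (R1), the number of elements with right tableau $T$ is the number of tableaux of shape $\lambda$. By \eqref{equation:branching} and Frobenius reciprocity, this is $\dim\,[\lambda]$, which proves (3).
\end{proof}

We note that {\bf P1--P15} were assumed only for the given group and weight function; no comparison between different values of $s$ or different ranks was made. The hypothesis is essential to our use of Lemma \ref{lemma:J} and (H4), and the argument does not suggest a way to remove it.

\end{document}
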